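\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\C{{\mathbf{C}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\SL{\operatorname{SL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{A short proof of mixing for progressions of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that progressions $(x,xg,xg^2)$ in $\SL_d(F)$ mix for most individual shifts $g$, with mean error $O_d(|F|^{-\min(d-1,2)/8})$. We give a short, self-contained proof of this theorem from the Schur orthogonality relations and the Cauchy--Schwarz inequality. The proof works in every $D$-quasirandom group and gives mean error $3D^{-1/4}$, which for $\SL_d(F)$ is at most $5|F|^{-(d-1)/4}$. For the total count of progressions it gives error $O(D^{-1/2})$, improving the bound $O(D^{-1/8})$ of Bhangale, Harsha and Roy.
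\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group. For a complex-valued function $f$ on a non-empty finite set $X$, we write
$$ \E_X f = \E_{x \in X} f(x) := \frac{1}{|X|} \sum_{x \in X} f(x), \qquad \|f\|_{L^2(X)} := (\E_X |f|^2)^{1/2},$$
and $\|f\|_{L^\infty(X)} := \max_X |f|$. Three functions $f_0,f_1,f_2 \colon G \to \C$ determine a weighted count of progressions
$$ \Lambda_{3,G}(f_0,f_1,f_2) := \E_{x,g \in G} f_0(x) f_1(xg) f_2(xg^2).$$
If the three terms of a random progression were independent, this count would equal $\prod_{i=0}^2 \E_G f_i$. One can ask whether it is close to that value. A stronger requirement is that the count be close to that value for most individual shifts $g$, that is, that
$$ \Lambda^*_{3,G}(f_0,f_1,f_2) := \E_{g \in G} \left| \E_{x \in G} f_0(x) f_1(xg) f_2(xg^2) - \prod_{i=0}^2 \E_G f_i \right|$$
be small.\footnote{In \cite{tao} these forms are written with the progression $(xg^{-1},x,xg)$. The substitution $x \mapsto xg$ shows that the definitions agree.}

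Representations of small dimension are an obstruction to both properties. For instance, if $\chi$ is a non-trivial one-dimensional character, then $\Lambda_{3,G}(\chi,\overline{\chi}^2,\chi)=1$ although $\chi$ has mean zero. We therefore work with the quasirandom groups of Gowers \cite{gowers}: for $D>0$, the group $G$ is \emph{$D$-quasirandom} if each of its non-trivial irreducible complex representations has dimension at least $D$. The standard examples are as follows.

\begin{proposition}[Quasirandomness of $\SL_d$]\label{quasi} For every finite field $F$ and every $d \geq 2$, the group $\SL_d(F)$ is $\frac14 |F|^{d-1}$-quasirandom.
\end{proposition}

This is classical, and we include the short proof in Section \ref{sld-sec}. Gowers asked whether progressions mix in quasirandom groups. The main theorem of Tao's paper \cite{tao} answers this for progressions of length three in the special linear groups.

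\begin{theorem}[{\cite[Theorem 1.4]{tao}}]\label{tao-thm} For each $d \geq 2$ there is a constant $C_d$ such that, whenever $F$ is a finite field, $G = \SL_d(F)$ and $f_0,f_1,f_2 \colon G \to \C$,
$$ \Lambda^*_{3,G}(f_0,f_1,f_2) \leq C_d |F|^{-\min(d-1,2)/8} \prod_{i=0}^2 \|f_i\|_{L^\infty(G)}.$$
\end{theorem}

Tao eliminates two of the three functions by Cauchy--Schwarz, arrives at a twisted form of the Gowers $U^2$ norm, and estimates it using algebraic geometry. Peluse \cite{peluse} estimated the corresponding expression for $\Lambda_{3,G}$ through the Fourier transforms of translated conjugacy classes, and so extended the counting result to finite simple groups. Bhangale, Harsha and Roy \cite{bhr} refined her argument to count progressions in any $D$-quasirandom group with error $O(D^{-1/8})$. Theirs is the simplest earlier argument that we know. The results of \cite{peluse} and \cite{bhr} concern $\Lambda_{3,G}$ only, and so do not contain Theorem \ref{tao-thm}.

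We will prove the following, by a route that avoids the twisted $U^2$ norm altogether.

\begin{theorem}\label{main} Let $G$ be $D$-quasirandom, and let $f_0,f_1,f_2 \colon G \to \C$. Then
\begin{equation}\label{count}
\left| \Lambda_{3,G}(f_0,f_1,f_2) - \prod_{i=0}^2 \E_G f_i \right| \leq \sqrt{2}\, D^{-1/2} \prod_{i=0}^2 \|f_i\|_{L^2(G)}
\end{equation}
and
\begin{equation}\label{star}
\Lambda^*_{3,G}(f_0,f_1,f_2) \leq 3 D^{-1/4} \prod_{i=0}^2 \|f_i\|_{L^\infty(G)}.
\end{equation}
\end{theorem}

Inserting Proposition \ref{quasi} into \eqref{star} gives Theorem \ref{tao-thm}, with the factor $C_d |F|^{-\min(d-1,2)/8}$ improved to $5|F|^{-(d-1)/4}$.

The idea is to write a progression as $(y^{-1},x,xyx)$, so that the middle term acts on $y$ once from the left and once from the right. These two actions commute. By Schur orthogonality, the two copies of $x$ may then be replaced by independent variables at a cost of $1/D$ (Section \ref{two-sec}). A single application of Cauchy--Schwarz removes the weight $f_1(x)$ and allows this replacement, after which only a convolution remains. This gives \eqref{count} (Section \ref{count-sec}), and \eqref{star} follows by computing a second moment (Section \ref{star-sec}).

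\begin{remark} The replacement step, Lemma \ref{decouple}, is due to Austin \cite[Section 4]{austin}, and the proof we give is his. He applied it to a tensor square, as we do, in order to count corners $(x,y),(gx,y),(x,gy)$. Its special case for the regular representation of $G \times G$ is equivalent to the $t=2$ case of the interleaved mixing inequality of Derksen and Viola \cite{dv}. The second moment argument is adapted from the one that Tao uses for progressions of length four in \cite[Section 6]{tao}. Applied to the bound of \cite{bhr}, it would give $O(D^{-1/16})$, which is too weak for Theorem \ref{tao-thm} when $d \leq 4$. Our contribution is the argument of Section \ref{count-sec}, which shows that Austin's lemma controls progressions of length three directly.

The paper \cite{tao} also contains a separate partial result on progressions of length four in $\SL_2(F)$, which we do not address.
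\end{remark}

\section{A general bound for two-sided averages}\label{two-sec}

We use three textbook facts about finite groups (see \cite[\S\S 1.3, 1.4, 2.2, 3.2]{serre}). First, every finite-dimensional unitary representation is an orthogonal sum of irreducible ones. Second, every irreducible unitary representation of $G \times G$ has, in a suitable orthonormal basis, the form $(g,h) \mapsto \rho(g) \otimes \sigma(h)$, where $\rho,\sigma$ are irreducible unitary matrix representations of $G$ that are either equal or inequivalent. Third, such $\rho,\sigma$ obey the Schur orthogonality relations
\begin{equation}\label{schur}
\E_{g \in G}\, \rho(g^{-1})_{ij}\, \sigma(g)_{kl} =
\begin{cases} \delta_{il} \delta_{jk}/\dim \rho & \text{if } \rho = \sigma, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

\begin{lemma}[Decoupling the two sides]\label{decouple} Let $G$ be $D$-quasirandom, and let $X$ be a non-empty finite set with commuting left and right actions of $G$. Given $u,v \colon X \to \C$, put
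$$ \Phi(g,h) := \E_{p \in X} u(p) v(gph).$$
Then
$$ |\E_{g \in G} \Phi(g,g) - \E_{g,h \in G} \Phi(g,h)| \leq D^{-1} \|u\|_{L^2(X)} \|v\|_{L^2(X)}.$$
\end{lemma}

\begin{proof} The formula $(\pi(g,h) v)(p) := v(g^{-1} p h)$ defines a unitary representation of $G \times G$ on $L^2(X)$. The quantity to be bounded is $|\E_X (u \cdot Tv)|$, where
$$ T := \E_{g \in G} \pi(g^{-1},g) - \E_{g,h \in G} \pi(g^{-1},h).$$
It is thus enough to show that $T$ has operator norm at most $1/D$. As $T$ preserves every subrepresentation, we may check this on one irreducible summand $\rho \otimes \sigma$ at a time.

If $\rho$ and $\sigma$ are both trivial, then $T=0$ on this summand. Otherwise the second average in $T$, which projects onto the invariant vectors, vanishes. By \eqref{schur}, the first average also vanishes unless $\rho=\sigma$, in which case it is the map
$$ e_j \otimes e_l \mapsto \frac{1}{\dim \rho}\, e_l \otimes e_j.$$
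This map has norm $1/\dim \rho$, which is at most $1/D$ because $\rho$ is non-trivial.
\end{proof}

One choice of $X$ recovers the convolution inequality of Gowers \cite{gowers} and of Babai, Nikolov and Pyber \cite{bnp}.

\begin{corollary}[Mixing for pairs]\label{pairs} If $G$ is $D$-quasirandom and $f,f' \colon G \to \C$, then
$$ \E_{g \in G} \left| \E_{y \in G} f(y) f'(gy) - (\E_G f)(\E_G f') \right|^2 \leq D^{-1} \|f\|_{L^2(G)}^2 \|f'\|_{L^2(G)}^2.$$
\end{corollary}

\begin{proof} The function $c(g) := \E_{y \in G} f(y) f'(gy)$ has mean $(\E_G f)(\E_G f')$, so the left-hand side equals $\E_G |c|^2 - |\E_G c|^2$. Apply Lemma \ref{decouple} to $X = G^2$, with the actions $g(a,b)h := (ga,bh)$ and the functions
$$ u(a,b) := f(a) \overline{f'(b^{-1})}, \qquad v(a,b) := f'(a) \overline{f(b^{-1})}.$$
Both have norm $\|f\|_{L^2(G)} \|f'\|_{L^2(G)}$, and the substitution $b^{-1} = hy$ shows that $\Phi(g,h) = c(g) \overline{c(h)}$. The lemma therefore gives the stated bound.
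\end{proof}

\section{The case of $\Lambda_{3,G}$}\label{count-sec}

Here we prove \eqref{count}. Its left-hand side vanishes when $f_0$ is constant, because $(xg,xg^2)$ is uniformly distributed in $G^2$. Subtracting the mean from $f_0$ thus leaves the left-hand side unchanged, and does not increase the right-hand side. So we may assume that $\E_G f_0 = 0$ and, by homogeneity, that $\|f_i\|_{L^2(G)}=1$ for each $i$.

The progression with first two terms $y^{-1}$ and $x$ has shift $yx$ and third term $xyx$. Hence
$$ \Lambda_{3,G}(f_0,f_1,f_2) = \E_{x \in G} f_1(x) K(x,x), \quad \text{where} \quad K(x,z) := \E_{y \in G} f_0(y^{-1}) f_2(xyz).$$
Take $X = G^2$ again, now with the actions $x(y,y')z := (xyz,xy'z)$ and the unit vectors
$$ u(y,y') := f_0(y^{-1}) \overline{f_0((y')^{-1})}, \qquad v(y,y') := f_2(y) \overline{f_2(y')}.$$
For these choices $\Phi(x,z) = |K(x,z)|^2$. By Cauchy--Schwarz and then Lemma \ref{decouple},
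$$ |\Lambda_{3,G}(f_0,f_1,f_2)|^2 \leq \E_{x \in G} |K(x,x)|^2 \leq \E_{x,z \in G} |K(x,z)|^2 + D^{-1}.$$
For each fixed $z$, Corollary \ref{pairs} with $f(y) := f_0(y^{-1})$ and $f'(y) := f_2(yz)$ gives $\E_{x \in G} |K(x,z)|^2 \leq D^{-1}$, since $f$ has mean zero. The right-hand side above is therefore at most $2/D$, which proves \eqref{count}.

\begin{remark} The exponent in \eqref{count} is best possible. If each $f_i$ is the indicator function of a subgroup of index $n$, then the left-hand side is $n^{-2}-n^{-3}$, while the product of the norms is $n^{-3/2}$. In $\SL_d(F)$, the stabiliser of a line has index $n \leq 2|F|^{d-1}$. So for these groups, with $D = \frac14 |F|^{d-1}$, the bound \eqref{count} is sharp up to an absolute constant. We make no such claim for \eqref{star}.
\end{remark}

\section{The case of $\Lambda^*_{3,G}$}\label{star-sec}

Next we deduce \eqref{star}. Normalise $\|f_i\|_{L^\infty(G)} = 1$ for each $i$, and write
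$$ M(g) := \E_{x \in G} f_0(x) f_1(xg) f_2(xg^2), \qquad m := \prod_{i=0}^2 \E_G f_i.$$
By \eqref{count}, the first moment of $M$ obeys
\begin{equation}\label{first}
|\E_G M - m| \leq \sqrt{2}\, D^{-1/2}.
\end{equation}

For the second moment, set $\Delta_h f(x) := \overline{f(x)} f(hx)$. Expanding $|M(g)|^2$ as an average over two starting points $x$ and $hx$, we obtain
$$ \E_G |M|^2 = \E_{h \in G} \Lambda_{3,G}(\Delta_h f_0, \Delta_h f_1, \Delta_h f_2).$$
The functions $\Delta_h f_i$ are bounded by $1$, so \eqref{count} gives
$$ \E_G |M|^2 \leq \E_{h \in G} \left| \prod_{i=0}^2 \E_G \Delta_h f_i \right| + \sqrt{2}\, D^{-1/2}.$$
By Corollary \ref{pairs} and Cauchy--Schwarz, for each $i$ we have
$$ \E_{h \in G} \left| \E_G \Delta_h f_i - |\E_G f_i|^2 \right| \leq D^{-1/2}.$$
Since $|\prod_i a_i - \prod_i b_i| \leq \sum_i |a_i-b_i|$ for complex numbers of modulus at most $1$, it follows that
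\begin{equation}\label{second}
\E_G |M|^2 \leq |m|^2 + (3+\sqrt{2}) D^{-1/2}.
\end{equation}

Combining \eqref{first} and \eqref{second} with $|m| \leq 1$, we find that
\begin{align*}
\Lambda^*_{3,G}(f_0,f_1,f_2)^2 &\leq \E_G |M-m|^2 \\
&= \E_G |M|^2 - |m|^2 - 2 \operatorname{Re}\big( \overline{m} (\E_G M - m) \big) \\
&\leq (3+3\sqrt{2}) D^{-1/2}.
\end{align*}
As $3+3\sqrt{2} < 9$, this proves \eqref{star}, and with it Theorem \ref{main}.

\section{Quasirandomness of $\SL_d$}\label{sld-sec}

Finally we prove Proposition \ref{quasi}. The argument is the standard one; see \cite{ls} for sharper bounds and for other groups of Lie type.

Let $\rho$ be a non-trivial irreducible representation of $G = \SL_d(F)$, and consider the abelian subgroup
$$ U := \left\{ \begin{pmatrix} I_{d-1} & w \\ 0 & 1 \end{pmatrix} : w \in F^{d-1} \right\}.$$
The elementary matrices $I + tE_{ij}$ with $i \neq j$ generate $G$, and each of them is conjugate to an element of $U$ by a signed permutation matrix in $G$. The kernel of $\rho$ is a proper normal subgroup, so it cannot contain $U$. Hence the restriction of $\rho$ to $U$ contains a non-trivial character. After fixing a non-trivial additive character $\psi$ of $F$, we can write this character as $w \mapsto \psi(\xi w)$ for a unique non-zero row vector $\xi \in F^{d-1}$.

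For $A \in \operatorname{GL}_{d-1}(F)$, conjugation by $\operatorname{diag}(A, (\det A)^{-1}) \in G$ acts on $U$ by $w \mapsto (\det A) A w$. So the character indexed by $(\det A)\, \xi A$ also occurs in the restriction of $\rho$. When $d \geq 3$, every non-zero row vector arises in this way, since $\SL_{d-1}(F)$ acts transitively on such vectors. When $d=2$, we obtain the elements $a^2 \xi$ with $a \in F^\times$, of which there are at least $(|F|-1)/2$. In both cases
$$ \dim \rho \geq \frac{|F|^{d-1}-1}{2} \geq \frac{|F|^{d-1}}{4},$$
which is Proposition \ref{quasi}.

Since $3 \cdot 4^{1/4} < 5$, the bound \eqref{star} now gives
$$ \Lambda^*_{3,G}(f_0,f_1,f_2) \leq 5 |F|^{-(d-1)/4} \prod_{i=0}^2 \|f_i\|_{L^\infty(G)}$$
for every finite field $F$ and every $d \geq 2$. In particular, Theorem \ref{tao-thm} holds with $C_d = 5$.

\begin{thebibliography}{9}

\bibitem{austin}
T. Austin, \emph{Ajtai--Szemer\'edi theorems over quasirandom groups}, Recent Trends in Combinatorics, IMA Vol. Math. Appl. \textbf{159}, Springer, 2016, 453--484. arXiv:1503.08746.

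\bibitem{bnp}
L. Babai, N. Nikolov, L. Pyber, \emph{Product growth and mixing in finite groups}, Proc. 19th ACM-SIAM Symposium on Discrete Algorithms, 2008, 248--257.

\bibitem{bhr}
A. Bhangale, P. Harsha, S. Roy, \emph{Mixing of 3-term progressions in quasirandom groups}, ITCS 2022, LIPIcs \textbf{215}, 20:1--20:9. arXiv:2109.12627.

\bibitem{dv}
H. Derksen, E. Viola, \emph{Quasirandom groups enjoy interleaved mixing}, Discrete Analysis 2023:14, 4 pp. arXiv:2206.10603.

\bibitem{gowers}
W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{ls}
V. Landazuri, G. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{peluse}
S. Peluse, \emph{Mixing for three-term progressions in finite simple groups}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 279--286. arXiv:1612.07385.

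\bibitem{serre}
J.-P. Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics \textbf{42}, Springer, 1977.

\bibitem{tao}
T. Tao, \emph{Mixing for progressions in nonabelian groups}, Forum Math. Sigma \textbf{1} (2013), e2. arXiv:1212.2586.

\end{thebibliography}

\end{document}
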